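# Space-time chaos close to a supercritical 1:1 resonant Turing and Turing–Hopf instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Turing and a Turing–Hopf instability can produce space-time chaos arbitrarily close to their common onset, even though both are supercritical. For two coupled Swift–Hohenberg equations and an open set of nonlinearities, we prove that the small solutions which exist for all times have positive topological entropy per unit length and time. The chaotic solutions consist of clusters of wave pulses travelling across a Turing pattern, and the pulses owe their existence to the coupling of the two modes. The main obstacle is the neutral phase of the pattern, which every passing pulse shifts. We keep it bounded by using part of the chaotic freedom of the clusters as a feedback control.

## 1. Introduction

The rigorous theory of supercritical pattern-forming instabilities deals mostly with regular states: periodic patterns, their modulations and fronts between them. When two instabilities occur together, irregular behaviour is expected as well. In this paper we prove its existence, in the strong sense that the number of distinguishable solutions grows exponentially with the area of the space-time window in which they are observed.

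We consider the model of Hilder and Kuehn [HK],
$$
\begin{aligned}
\partial_tu&=-(1+\partial_x^2)^2u+\varepsilon^2\alpha_uu+f(u,v),\\
\partial_tv&=-(1+\partial_x^2)^2v+c_d\partial_x^3v+\varepsilon^2\alpha_vv+g(u,v),
\end{aligned}\tag{1.1}
$$
where $x\in\mathbb R$, $c_d\ne0$, and $f,g$ are smooth and vanish to second order at the origin. In the variables $(\varepsilon^2t,\varepsilon x)$, the amplitudes of $u\approx\varepsilon Ae^{\mathrm ix}+c.c.$ and $v\approx\varepsilon Be^{\mathrm i(x-c_dt)}+c.c.$ obey
$$
\begin{aligned}
\dot A&=4A''+\alpha_uA+\gamma_1|A|^2A+\gamma_2|B|^2A,\\
\dot B&=dB''-3c_d\varepsilon^{-1}B'+\alpha_vB+\gamma_7|A|^2B+\gamma_8|B|^2B,\qquad d=4+3\mathrm ic_d .
\end{aligned}\tag{1.2}
$$
The coefficients are numbered as in [HK]. That paper justifies (1.2) on finite time intervals and constructs fronts and spatially periodic solutions. It leaves open how complicated the global dynamics near onset can be.

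We measure complexity following Collet and Eckmann [CE]. Let $\mathcal K$ be a set of solutions defined for all $(t,x)\in\mathbb R^2$. Let $\mathsf N(\delta,\ell)$ be the largest number of its elements with mutual distance at least $\delta$ in $L^\infty([0,\ell]^2)$. The *space-time entropy* is
$$h(\mathcal K)=\lim_{\delta\to0}\limsup_{\ell\to\infty}\ell^{-2}\ln \mathsf N(\delta,\ell).$$

### 1.1 Main results of the paper

Put
$$\gamma=\gamma_8-\gamma_7\frac{\operatorname{Re}\gamma_2}{\operatorname{Re}\gamma_1},\qquad \alpha_*=\alpha_u\frac{\operatorname{Re}\gamma_7}{\operatorname{Re}\gamma_1}.$$
To leading order, the Turing pattern becomes unstable to waves at $\alpha_v=\alpha_*$. Our hypotheses are the following open conditions, with a small constant $\theta_0$.

- **(H1)** $\alpha_u>0$, and $\gamma_1,\gamma_7,\gamma_8$ have negative real parts.
- **(H2)** Neither $\gamma_1$ nor $\gamma_2/\gamma_1$ is real.
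- **(H3)** $\gamma\neq0$ and $0<|\arg(\gamma/d)|<\theta_0$.

By (H1), both bifurcations are supercritical and $\alpha_*>0$. Condition (H3) places us in the regime of strong competition, called $\tilde d<0$ in [HK]. Our results are as follows.

- For $\alpha_v=\alpha_*+\varepsilon^2a$, with $a$ in an open interval, and all small $\varepsilon$, the solutions of (1.1) with $u=O(\varepsilon)$ and $v=O(\varepsilon^2)$ on $\mathbb R^2$ have space-time entropy at least $c\,\varepsilon^{31/5}$, see **Theorem 6.1**.
- The hypotheses can be met for every $c_d\neq0$, see Appendix A. An explicit example, for small $c_d\neq0$ and then small $q\ne0$, is
$$f=-u^3-2uv^2+q\,uv,\qquad g=-v^3-2u^2v+q\,u^2.\tag{1.3}$$

**Pulses created by the coupling.** A wide wave packet depresses the Turing pattern beneath it and so improves its own growth rate. This replaces the saturating coefficient $\gamma_8$ by $\gamma$, whose real part is positive, and allows pulses. They have the width $\varepsilon^{-2}$ of the fast fronts of [HK]. They travel with the group velocity $3c_d$, which is the speed excluded there.

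**Chaotic clusters.** Distant pulses interact like particles. Bound pairs obey a law of the same form with new coefficients, and pairs of pairs have heteroclinic cycles. A cluster of twelve pulses can follow any prescribed route through these cycles.

**Control of the phase.** The phase of the Turing pattern solves a viscous Hamilton–Jacobi equation forced by the pulses. Small forcing alone does not give a small wave number perturbation for all time. We show that a cluster can raise or lower its mass, and with it the phase shift it leaves behind. Choosing between the two options according to the local phase keeps the phase bounded. A logarithmic gradient estimate then controls the wave number.

### 1.2 Related results

Collet and Eckmann [CE] showed that the entropy per unit volume of the complex Ginzburg–Landau equation is finite. Positivity was proved by Zelik and Mielke [ZM] for a Swift–Hohenberg equation with space-time periodic forcing. Turaev and Zelik [TZ] proved it for a quintic Ginzburg–Landau equation with broken phase symmetry. These are the closest earlier results. Both place pulses on an exponentially stable background, and neither concerns a limit of vanishing amplitude at onset. Here the trivial state is unstable and the background is a pattern without a spectral gap.

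From these works we take the reduction to weakly interacting pulses, and from [TZ] the idea of arresting their drift by symbolic choices. The pulse itself is due to Hocking and Stewartson [HS]. Heteroclinic cells in the two-pulse phase plane are known for the quintic equation, see [RLZT]. We also use mode filters [Sch] and Lin's method [Lin]. Formal equations coupling a secondary mode to the phase of a pattern go back to [CI]. Lemma 3.1 is a viscous counterpart of a bound of Khanin, Khmelev and Sobolevskii [KKS], who show that its logarithm is sharp in the inviscid case.

### 1.3 Outline and notation

Section 2 reduces (1.1) to amplitude equations for all times. Section 3 treats the phase and Section 4 the pulses. Section 5 constructs the clusters, and Section 6 closes the feedback loop.

For $\nu>0$ let $\|F\|_\nu=\sup e^{-\nu T_+}|F|$. Here $T_+$ is the positive part of the time variable in use, and the supremum also runs over space or lattice indices. Our maps are defined on sets given by uniform bounds, which are complete in the corresponding weighted distances.

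A map has *size* $\eta$ if its values are bounded by $\eta$ and it is $\eta$-Lipschitz in the weighted norms. We write $\mathcal O(\eta)$ for size $C\eta$, and $O(\eta)$ for a plain bound. Constants may depend on parameters fixed earlier. The order is $k,r,\sigma,\varepsilon$.

## 2. Amplitude equations and their justification

The reflection $x\mapsto-x$ conjugates all coefficients, and rescaling $v$ multiplies $\gamma$ by a positive number. By (H3) we may therefore assume
$$\gamma=d\lambda,\qquad \lambda=\mu(\mu+1),\qquad \mu=1+\mathrm ik,\qquad 0<k\ll1 .$$
In particular $\operatorname{Re}(d\mu^2)>0$. By (H2), the numbers $\beta=\operatorname{Im}\gamma_1/\operatorname{Re}\gamma_1$ and $\gamma_*=\operatorname{Im}\gamma_2-\beta\operatorname{Re}\gamma_2$ are non-zero.

For $\sigma>0$ let $X=\sigma\varepsilon^2(x-ct)$ and $T=\sigma^2\varepsilon^4t$, and set
$$\mathcal D=\partial_T-V\partial_X-4\partial_X^2,\qquad \mathcal D_1=\sigma^2\varepsilon^2\mathcal D+2\alpha_u,\qquad \langle F\rangle=(1+\varepsilon\mathcal D)^{-1}F .$$
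We use the ansatz
$$
\begin{gathered}
\tilde z_1=\varepsilon r_\varepsilon e^{\mathsf h}e^{\mathrm i(x+\omega_1t)},\qquad \tilde z_2=\sigma\varepsilon^2Be^{\mathrm i(k_\varepsilon x+\omega_2t)},\\
\mathsf h=(1+\mathrm i\beta)\sigma^2\varepsilon^2\rho+\mathrm i\varphi+\mathrm i\varepsilon\gamma_*\langle|B|^2\rangle ,
\end{gathered}
$$
with real $\rho,\varphi$. Up to $O(\varepsilon^2)$, the constants $r_\varepsilon^2,\omega_1,k_\varepsilon,\omega_2,c$ equal $-\alpha_u/\operatorname{Re}\gamma_1,\,0,\,1,\,-c_d,\,3c_d$. Moreover $V=c/(\sigma\varepsilon^2)+O(1)$.

Let $\mathcal X$ be the space of bounded $B$ with finite norm $\|(\partial_T-d\partial_X^2+1)B\|_\infty$. We call $(B,\rho,\varphi)$ *admissible* if

- $\|B\|_{\mathcal X}\le C_0$;
- $\rho$ is bounded and $|\mathcal D_1\rho|\le C_1$;
- $\varphi=0$ for $T\le0$, and $|\varphi_X|,|\mathcal D\varphi|\le1$.

Distances are the weighted norms of $(\partial_T-d\partial_X^2+1)B$, $\mathcal D_1\rho$ and $\mathcal D\varphi$. By heat kernel estimates, these quantities control the parabolic Hölder seminorms of order $7/4$ of $B$ and $\mathsf h$, each in the frame of its own operator. They also give
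$$\operatorname{Re}\mathsf h_X=\mathcal O(\varepsilon),\qquad \operatorname{Im}\mathsf h_X=\varphi_X+\mathcal O(\varepsilon^{1/2}).\tag{2.1}$$

**Proposition 2.1.** *There is $a_2\in\mathbb R$ with the following property. Let $\alpha_v=\alpha_*+\varepsilon^2(a_2-\sigma^2\operatorname{Re}(d\mu^2))$ and $|\omega|\le1$. For small $\varepsilon$, the constants above can be chosen so that every admissible triple defines a function $U=(u,v)$ on $\mathbb R^2$ whose defect in (1.1) is bounded, at each time, by a multiple of the defects in*
$$B_T=d(B_{XX}-\mu^2B+\lambda|B|^2B)+\mathcal WB+\mathcal O(\varepsilon^{1/2}),\tag{2.2}$$
$$\mathcal D_1\rho=\operatorname{Re}\gamma_2\,|B|^2+p_1\varphi_X-4\varphi_X^2+\mathcal O(\varepsilon^{1/2}),\tag{2.3}$$
$$\mathcal D\varphi=4\beta\varphi_X^2+\gamma_*\langle|B|^2\rangle+\omega+\mathcal O(\varepsilon^{1/2}).\tag{2.4}$$
*The remainders are fixed maps of the triple, $p_1,p_2$ are constants, and*
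$$\mathcal W=p_2\varphi_X-\frac{\gamma_7}{\operatorname{Re}\gamma_1}\big(2\alpha_u\rho-\operatorname{Re}\gamma_2|B|^2\big).$$
*Moreover $u=O(\varepsilon)$, $v=O(\varepsilon^2)$, and*
$$\Big|\frac1{2\pi}\int_x^{x+2\pi}v\,e^{-\mathrm ix'}dx'\Big|=\sigma\varepsilon^2|B|+O(\varepsilon^3).\tag{2.5}$$

*Proof. Step 1: an exact reduction.* Write (1.1) as $\partial_tU=\Lambda U+\mathcal N(U)$, with the terms in $\varepsilon^2$ included in $\mathcal N$. Let $\Lambda^0$ be the operator whose symbol is the quadratic Taylor polynomial of that of $\Lambda$ at wave number $1$.

Let $E_0,E_1,E_2$ be Fourier multipliers in $x$ with $E_{j+1}E_j=E_j$. Their symbols are smooth and real, equal one near $1$, and are supported within $1/20$ of $1$. Let $\bar E_0$ be the mirror image of $E_0$. Choose a real $\pi_0\in C_c^\infty(0,\infty)$ whose Fourier transform equals $1$ at $0$ and has double zeros at $jc_d$ for $1\le|j|\le7$. Put
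$$
\begin{gathered}
\mathcal P=E_0\int_0^\infty\pi_0(\tau)e^{-\tau(\partial_t-\Lambda)}d\tau,\qquad \mathcal C=(\partial_t-\Lambda+\varepsilon^2)^{-1}(\Lambda-\Lambda^0)E_2,\\
\mathcal G=\int_0^\infty e^{-\tau(\partial_t-\Lambda)}\Big(1-(E_0+\bar E_0)\int_0^\tau\pi_0\Big)d\tau .
\end{gathered}
$$
These are convolutions over past times, so the weight does not increase their norms. The kernels of $\mathcal P$ and $\mathcal G$ do not depend on $\varepsilon$ and have finite moments of all orders. Integration by parts gives $(\partial_t-\Lambda)\mathcal G=1-\mathcal P-\bar{\mathcal P}$.

Set $z=E_1(1+\mathcal C)\tilde z$, and obtain $U$ from $U=z+\bar z+\mathcal G\mathcal N(U)$ by contraction. Then
$$\partial_tU-\Lambda U-\mathcal N(U)=2\operatorname{Re}E_1\big[(\partial_t-\Lambda^0)\tilde z-\varepsilon^2\mathcal C\tilde z-\mathcal P\mathcal N(U)\big].\tag{2.6}$$
The bounds on $u,v$ follow. So does (2.5), because the quadratic terms in $u$ carry only the harmonics $0,\pm2$.

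*Step 2: regularity.* The amplitudes $\varepsilon^{-1}e^{-\mathrm ix}\tilde z_1$ and $\varepsilon^{-2}e^{-\mathrm i(x-c_dt)}\tilde z_2$ satisfy, for shifts $y$ of $(t,x)$ into the past,
$$F(\cdot+y)=F+y\cdot F^\sharp+\mathcal O(\varepsilon^{7/2})(1+|y|)^2,\qquad F^\sharp=\mathcal O(\varepsilon^2).\tag{2.7}$$
This property is preserved by products and by convolution with integrable kernels.

Remove the carrier wave from the kernel of $\mathcal C$. At time lag $\tau$, it then has vanishing moments of orders $0$ and $1$, width $O((1+\tau)^{1/2})$, and $L^1$-norm $O(e^{-\varepsilon^2\tau}(1+\tau)^{-3/2})$. Hence the amplitudes of $z$ also satisfy (2.7). The Hölder bound in $x$ and
$$\varepsilon^{7/2}\int_0^\infty e^{-\varepsilon^2\tau}(1+\tau)^{-3/2+7/8}\,d\tau=O(\varepsilon^{11/4})$$
show that $\mathcal C\tilde z_l$ and $z_l-\tilde z_l$ are $\mathcal O(\varepsilon^{l+11/4})$ for $l=1,2$.

*Step 3: expansion.* Up to $\mathcal O(\varepsilon^7)$, $\mathcal N(U)$ is a sum of multilinear convolutions of degree at most six in $z,\bar z$. Each term carries a harmonic $e^{\mathrm in_1x+\mathrm in_2(x-c_dt)}$.

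If $n_1+n_2\ne1$, then $E_0$ annihilates the term. Suppose $n_1+n_2=1$, but the harmonic is not the critical one of the component considered. Then the symbol of $\mathcal P$ has a double zero there. The term is $\mathcal O(\varepsilon^3)$, so (2.7) reduces it to $\mathcal O(\varepsilon^{13/2})$.

The remaining terms have orders $\varepsilon^3,\varepsilon^5$ in the first component and $\varepsilon^4,\varepsilon^6$ in the second. We replace $z$ by $\tilde z$ in them. We apply (2.7) to first order in the terms of orders $\varepsilon^3,\varepsilon^4$, and to zeroth order in the others. On the harmonics generated by quadratic terms, $\mathcal G$ is the inverse of $\partial_t-\Lambda$. The cubic coefficients are therefore those of (1.2).

Divide the first component of the bracket in (2.6) by $\sigma^2\varepsilon^4\tilde z_1$, and the second by $\sigma^3\varepsilon^6e^{\mathrm i(k_\varepsilon x+\omega_2t)}$. Choose $\omega_1,\omega_2$ to cancel the leading frequency shifts, and use (2.1). The bracket vanishes if and only if
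$$
\begin{aligned}
\mathcal D\mathsf h&=4\mathsf h_X^2-\frac{\alpha_u(1+\mathrm i\beta)}{\sigma^2\varepsilon^2}\big(e^{2\operatorname{Re}\mathsf h}-1\big)+\gamma_2|B|^2+q_1+q_2\varphi_X+\mathcal O(\varepsilon^{1/2}),\\
B_T&=dB_{XX}+q_3B_X+\Big(q_4+p_2\varphi_X-\frac{2\alpha_u\gamma_7}{\operatorname{Re}\gamma_1}\rho+\gamma_8|B|^2\Big)B+\mathcal O(\varepsilon^{1/2}),
\end{aligned}
$$
with complex constants $q_j$. The real part of the first equation gives (2.3). Its imaginary part minus $\beta$ times its real part gives (2.4). Here the singular term cancels, and we use $\mathcal D(\varepsilon\langle F\rangle)=F-\langle F\rangle$.

The constants are removed by higher-order corrections. We adjust $r_\varepsilon,\omega_1$ to replace $q_1$ by $\mathrm i\omega$, and $V$ to remove the drift term from (2.4). Since $\operatorname{Re}d>0$, the choice of $k_\varepsilon,c$ removes $q_3$. Finally, $\omega_2$ and $\alpha_v$ turn $q_4$ into $-d\mu^2$. The shift of $\alpha_v$ that would make $\operatorname{Re}q_4$ vanish is independent of $\sigma$ and defines $a_2$. ∎

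## 3. Modulation dynamics – the phase of the Turing pattern

The next estimate depends only logarithmically on the size of the phase.

**Lemma 3.1.** *Let $\mathcal D\varphi=4\beta\varphi_X^2+F$ for $T>0$ and $\varphi(0)=0$. Suppose $|F|\le\delta^2\le1$ and $|\varphi|\le M$, with $M\ge2$. If $\delta\ln(M/\delta^2)$ is sufficiently small, then*
$$|\varphi_X|\le C(\beta)\,\delta\ln(M/\delta^2).$$

*Proof.* We may assume $V=0$ and $\beta=1$, and extend $\varphi,F$ by zero to $T<0$. Fix $T$ and put
$$\varphi^\tau=\ln\big(e^{4\tau\partial_X^2}e^{\varphi(T-\tau)}\big).$$
The comparison principle gives $|\varphi^\tau|\le M$ and $|\varphi^\tau-\varphi(T)|\le\delta^2\tau$. By Hölder's inequality, $\varphi^\tau+X^2/(16\tau)$ is convex. Therefore
$$|\varphi^\tau_X(X)|\le\frac{\max_\pm\varphi^\tau(X\pm\delta\tau)-\varphi^\tau(X)}{\delta\tau}+\frac\delta{16}.$$
For $\tau\ge M/\delta^2$ the right-hand side is at most $3\delta$. For every $\tau$ it is at most $\|\varphi_X^{2\tau}\|_\infty+7\delta$, since $|\varphi^\tau-\varphi^{2\tau}|\le3\delta^2\tau$. Summing over dyadic $\tau$ gives $\|\varphi^1_X\|_\infty\le Q:=C\delta\ln(M/\delta^2)$.

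Thus, at every time, $\varphi$ is within $\delta^2$ of a $Q$-Lipschitz function. Duhamel's formula on $[T-1,T]$ yields
$$\|\varphi_X(T)\|_\infty\le Q+C\delta^2+C\sup_{[T-1,T]}\|\varphi_X\|_\infty^2 .$$
A continuity argument finishes the proof. ∎

From now on,
$$L=\varepsilon^{-1/5},\qquad M=\varepsilon^{-3},\qquad I_n=[(n-\tfrac12)L,(n+\tfrac12)L].$$
The kernel of $\langle\cdot\rangle$ is a probability density concentrated on time lags $O(\varepsilon)$. Its spatial marginal is a two-sided exponential, of width $O(\varepsilon^{-1})$ and total variation $O(\varepsilon)$. Hence, for bounded $F$ that is $\frac12$-Hölder in $T$,
$$\langle F\rangle(T,X)=\frac1L\sum_n\pi_n(X)\int_{I_n}F(T,\cdot)+O(\varepsilon^{1/2}).\tag{3.1}$$
Here $\pi_n\ge0$ and $\sum_n\pi_n=1$. The indices with $|nL-X|\ge\varepsilon^{-2}$ carry exponentially small total weight.

We now insert two cut-offs into (2.4), which will be inactive for the solutions finally chosen. Fix $\Theta_0,c_1>0$ and let
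$$\Theta(X)=\Theta_0e^{-c_1\operatorname{dist}(X,L\mathbb Z)}+\varepsilon^{1/2}.$$
Let $\vartheta$ be odd, non-decreasing and Lipschitz, zero on $[0,1]$ and one on $[2,\infty)$. For $\omega=O(1/L)$ and a large constant $C_2$, consider for $T>0$
$$\mathcal D\varphi=4\beta\varphi_X^2+\gamma_*\langle\min(|B|^2,\Theta)\rangle+\omega+\mathcal O(\varepsilon^{1/2})-\frac{C_2}L\vartheta(\varphi/M),\tag{3.2}$$
with the remainder of (2.4).

**Proposition 3.2.** *For small $\varepsilon$ and each $B$ with $\|B\|_{\mathcal X}\le C_0$, equations (2.3) and (3.2) have a unique admissible solution $(\rho,\varphi)$. It is Lipschitz in $B$, uniformly in $\varepsilon$. As $\varepsilon\to0$, the size of $\varphi_X$ tends to zero, and that of $\mathcal W$ is at most $C\sigma+o(1)$, with $C$ independent of $\sigma$.*

*Proof.* Evaluate the remainders at a given admissible pair. By (3.1), $\langle\Theta\rangle$ and $\langle\Theta^{1/2}\rangle$ are $O(1/L)$. The transformation $\varphi\mapsto e^{\beta\varphi}$ gives a global solution of (3.2). For large $C_2$, the maximum principle gives $|\varphi|\le2M$. By Lemma 3.1,
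$$|\varphi_X|\le CL^{-1/2}\ln(1/\varepsilon).$$
We then solve the linear equation (2.3). The new pair is admissible if $C_1$ was chosen large in terms of $C_0$.

A difference of two phases solves a heat equation with small additional drift and zero initial value. Duhamel's formula bounds it in the weighted norm by $C(\nu)$ times the difference of the sources. The map on pairs is therefore a contraction with constant $O(\varepsilon^{1/2})$. The difference of the terms $\min(|B|^2,\Theta)$ is at most $2\Theta^{1/2}$ times that of the $B$'s. So $\varphi$ has Lipschitz constant $O(1/L)$ as a function of $B$.

Finally, $2\alpha_u\mathcal D_1^{-1}$ averages over distances $O(\sigma)$ and times $O(\varepsilon^2)$. Thus $2\alpha_u\rho-\operatorname{Re}\gamma_2|B|^2$ has size at most $C\sigma+o(1)$. ∎

Equation (2.2) is now a closed equation for $B$.

## 4. Modulation dynamics – weakly interacting pulses

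Without $\mathcal W$ and the remainder, (2.2) has the stationary solution $Q=\operatorname{sech}^\mu X$. The linearisation is $\mathcal L=d\mathcal H$, where
$$\mathcal Hw=w''-\mu^2w+\lambda(2|Q|^2w+Q^2\bar w).$$

**Lemma 4.1.** *For small $k$, the only spectrum of $\mathcal L$ on the imaginary axis is a semisimple eigenvalue $0$, with eigenfunctions $e_1=-Q'$ and $e_2=\mathrm iQ$. If $\Pi$ is its spectral projection, then $\partial_T-\mathcal L+\Pi:\mathcal X\to L^\infty$ is invertible.*

*Proof.* The essential spectrum has real part at most $-\operatorname{Re}(d\mu^2)$. Let $k=0$. Then $\mathcal H$ is self-adjoint for the real $L^2$-product. It acts on real and imaginary parts as $\partial_X^2-1+6Q^2$ and $\partial_X^2-1+2Q^2$, so its kernel is spanned by $e_1,e_2$.

Along $w_T=\mathcal Lw$, the quadratic form of $\mathcal H$ has derivative $2\operatorname{Re}d\,\|\mathcal Hw\|_2^2$. This excludes non-zero imaginary eigenvalues. If $\mathcal Lw=e\in\ker\mathcal H$, then pairing $\mathcal Hw=e/d$ with $e$ gives $e=0$.

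For small $k$ the same picture holds by perturbation, because $e_1,e_2$ remain in the kernel. Hence $\mathcal L-\Pi$ generates a hyperbolic analytic semigroup, and every bounded source has exactly one bounded response. ∎

We use the pairing $(F,G)=\operatorname{Re}\int FG\,dX$. Let $\chi_1$ (odd) and $\chi_2$ (even) span the kernel of the transpose of $\mathcal H$. They depend smoothly on $k$, decay like $e^{-|X|}$, and equal $Q'$ and $-\mathrm iQ$ at $k=0$. Put
$$n_1=(\chi_1/d,Q'),\qquad n_2=(\chi_2/d,\mathrm iQ),\qquad \psi_1=-\frac{\chi_1}{dn_1},\qquad \psi_2=\frac{\chi_2}{dn_2}.$$
Then $\Pi=\sum_l e_l(\psi_l,\cdot)$.

The limiting dynamics is a chain of $N$ particles with positions $\xi_j$ and phases $\Phi_j$. Let
$$Z_j^\pm=\exp\big(\mp\mu(\xi_{j\pm1}-\xi_j)+\mathrm i(\Phi_{j\pm1}-\Phi_j)\big),\qquad Z_1^-=Z_N^+=0.$$
For complex coefficients $\mathsf a,\mathsf b,\mathsf c$, its equations and its *excess mass* are
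$$\dot\xi_j=\operatorname{Re}[\mathsf a(Z_j^+-Z_j^-)],\qquad \dot\Phi_j=\operatorname{Im}[\mathsf b(Z_j^++Z_j^-)],\qquad \mathfrak m=\sum_j\operatorname{Re}[\mathsf c(Z_j^++Z_j^-)].\tag{4.1}$$
We take one chain, called a *cluster*, for every $n\in\mathbb Z$, and abbreviate these uncoupled equations as $\dot p=\mathcal F(p)$.

A *$K$-path* is a Lipschitz function $p(s)=(\xi_{n,j},\Phi_{n,j})$, $s\in\mathbb R$, with $|\xi_{n,j}|\le K$ and $|\dot p|\le K$. Paths are compared by the weighted norms of $p$ and $\dot p$. For $r\in\frac{2\pi}k\mathbb N$ and $s=e^{-r}T$, put
$$Q_p=\sum_{n,j}e^{\mathrm i\Phi_{n,j}}Q(X-nL-jr-\xi_{n,j}).$$
We fix $C_0$ larger than $\|Q_p\|_{\mathcal X}+1$, which is bounded uniformly for large $r$.

**Proposition 4.2.** *There are $\mathsf a,\mathsf b,\mathsf c$ with the following property. Fix $N,K$ and a rate $\nu$ in the time $s$. Let $r$ be large, $\varepsilon$ small, and $\mathcal W$ of size at most $e^{-2r}$. Then there are a Lipschitz map $p\mapsto B=Q_p+w$ on $K$-paths and a map $\mathcal E=\mathcal O(e^{-r/2})$ such that:*

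*(a) $|w|\le C(e^{-r-c\varrho}+\varepsilon^{1/2})$, where $\varrho$ is the distance to the nearest pulse.*

*(b) If $\dot p=\mathcal F(p)+\mathcal E[p]$ for $s\ge0$, then the defect of $B$ in (2.2) is $O(e^{-T})$ for $T\ge0$. Moreover, for $s\ge1$,*
$$\int_{I_n}|B|^2\,dX=N\|Q\|_2^2+e^{-r}\big(\mathfrak m_n+O(1/r)\big).\tag{4.2}$$

*As $k\to0$, $\mathsf a$ tends to a positive number, and*
$$\operatorname{Re}(\mathsf b/\mathsf a)\to\tfrac13,\qquad k^{-1}\operatorname{Im}(\mathsf b/\mathsf a)\to-1,\qquad k\mathsf c\to4\mathrm i.\tag{4.3}$$

*Proof.* In this proof $j$ labels all pulses. A subscript $j$ means that an object is shifted and rotated to the $j$th pulse.

*Step 1: linear theory.* Let $\mathcal L_p$ be the linearisation at $Q_p$ and put
$$\mathcal A=\partial_T-\mathcal L_p+\sum_j\Pi_j,\qquad \mathcal A_j=\partial_T-\mathcal L_j+\Pi_j.$$
In the frame of its pulse, $\mathcal A_j$ differs from the operator of Lemma 4.1 by $O(e^{-r})$. So it is invertible.

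Split $\mathbb R$ at the midpoints between the reference positions of the pulses, and let $1_j$ be the indicator of the $j$th piece. Let $\kappa_j$ equal one on that piece and vanish at distance $r/4$ from it, with derivatives $O(1/r)$. Commutators with $\kappa_j$ are $O(1/r)$ from $\mathcal X$ to $L^\infty$, and all tails are $O(e^{-r/4})$.

Hence $G\mapsto\sum_j\kappa_j\mathcal A_j^{-1}(1_jG)$ is a right inverse of $\mathcal A$ up to $O(1/r)$. Applying $\mathcal A_j^{-1}$ to $\mathcal A_j(\kappa_jw)$ likewise gives $\|w\|_{\mathcal X}\le C\|\mathcal Aw\|_\infty$. So $\mathcal A$ is uniformly invertible. Conjugation with the weight changes it by $O(e^{-r})$, so the same holds in the weighted norm.

*Step 2: reduction.* The interaction term
$$G_p=d\lambda\Big(|Q_p|^2Q_p-\sum_j|Q_j|^2Q_j\Big)$$
and its derivative in $p$ are $O(e^{-r-\varrho})$. Let $\mathcal R$ denote the last two terms of (2.2), and $\mathcal N_p(w)$ the terms of its cubic nonlinearity that are superlinear in $w$. Contraction gives a solution $w=\mathcal O(e^{-r})$ of
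$$\mathcal Aw=G_p-\partial_TQ_p+\mathcal N_p(w)+\mathcal R[Q_p+w].\tag{4.4}$$
In this equation, $(\partial_T-d\partial_X^2+d\mu^2)w$ is bounded by $C(e^{-r-\varrho}+e^{-r}|w|+\varepsilon^{1/2})$. The inverse of that operator has an exponentially decaying kernel, which gives (a).

The defect in (2.2) is $-\sum_j\Pi_jw$, so it is determined by $c_{j,l}=(\psi_{l,j},w)$. In the frame of the $j$th pulse, the leading part of $e^rG_p$ is
$$G_j=d\lambda(2|Q|^2H+Q^2\bar H),\qquad H=2^\mu(Z_j^+e^{\mu X}+Z_j^-e^{-\mu X}).$$
Define
$$J_l=\int e^{\mu X}\big(2\lambda|Q|^2\chi_l+\overline{\lambda Q^2\chi_l}\big)dX,\qquad \mathsf a=-\frac{2^\mu J_1}{n_1},\qquad \mathsf b=\frac{\mathrm i2^\mu J_2}{n_2}.\tag{4.5}$$
By parity, $(\psi_1,G_j)$ and $(\psi_2,G_j)$ are the right-hand sides of (4.1). Now pair (4.4) with $\psi_{l,j}$. Within distance $r/2$ of the pulse, the other pulses are $O(e^{-r/2})$, and beyond it so is $\psi_{l,j}$. Every remaining term therefore gains this factor, and
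$$\partial_Tc+c=e^{-r}\big(\mathcal F(p)-\dot p+\mathcal E[p]\big),\qquad \mathcal E=\mathcal O(e^{-r/2}).$$
This defines $\mathcal E$ and proves the first claim in (b).

*Step 3: the mass.* In the frame of the $j$th pulse, $(1-\Pi)\kappa_jw$ solves the equation of Lemma 4.1 with source $e^{-r}((1-\Pi)G_j+O(1/r))$. Since $\partial_TG_j=O(e^{-r})$ and $c=O(e^{-r-T})$, we obtain for $s\ge1$
$$e^r\kappa_jw=-(\mathcal L-\Pi)^{-1}(1-\Pi)G_j+O(1/r).$$
The right-hand side is real-linear in $Z_j^\pm$. By reflection symmetry,
$$2\operatorname{Re}\int\bar Q_jw=e^{-r}\big(\operatorname{Re}[\mathsf c_1(Z_j^++Z_j^-)]+O(1/r)\big),$$
where $\mathsf c_1$ is bounded as $k\to0$.

For the overlap of two pulses at distance $g$, split the integral at $g/2$ and insert the tails. This gives
$$\int Q(X)\bar Q(X-g)\,dX=\operatorname{Re}\big[(4\mathrm i/k+\mathsf c_2)e^{-\mu g}\big]+O(ge^{-2g}),$$
with $\mathsf c_2$ bounded as $k\to0$. The singular part comes from $4\int_0^ge^{-\mu X-\bar\mu(g-X)}dX=4e^{-g}\sin(kg)/k$. By (a), $\int_{I_n}|w|^2=O(e^{-2r}+\varepsilon L)$. So (4.2) holds with $\mathsf c=4\mathrm i/k+\mathsf c_1+\mathsf c_2$. The limits for $\mathsf a$ and $\mathsf b$ are computed in Appendix A. ∎

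## 5. Proof of the existence of controllable chaotic clusters

We need clusters that record arbitrary data, stay in place and adjust their mass on demand. This must persist under any small coupling.

**Definition 5.1.** The chain with coefficients $(\mathsf a,\mathsf b,\mathsf c)$ is *controllably chaotic* if there are $N\in\mathbb N$, positive $K,\nu,\eta,\Delta$, times $0<P'<P$, and bounded $P$-periodic functions $m_\downarrow,m_\uparrow$ with $\int_0^Pm_\downarrow<\int_0^Pm_\uparrow$, such that the following holds.

Let $\mathcal E$ be a map of size $\eta$ on $K$-paths. Let $\mathcal S=(\mathcal S_n)$ be a real-valued $\eta$-Lipschitz map on $K$-paths, the *sensor*. Let $\mathsf s:\mathbb Z\times\mathbb N_0\to\{\pm1\}$ be arbitrary. Then some $K$-path solves $\dot p=\mathcal F(p)+\mathcal E[p]$ for $s\ge0$ and satisfies, for all $n,l$:

(i) $\mathsf s_{n,l}\big(\xi_{n,1}(lP+P')-\xi_{n,1}(lP)\big)\ge\Delta$.

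(ii) On the *round* $[lP,(l+1)P]$, we have $\mathfrak m_n\le m_\downarrow$ if $\mathcal S_n(lP)\ge1$, and $\mathfrak m_n\ge m_\uparrow$ if $\mathcal S_n(lP)\le-1$.

### 5.1 Pairs and molecules

Write $\mathsf b/\mathsf a=\kappa_1+\mathrm i\kappa_2$ and $\mathsf c/\mathsf a=\varpi=\varpi_1+\mathrm i\varpi_2$. Choose $g_*$ with $\mathsf ae^{-\mu g_*}=\mathrm iE_*$ and $E_*>0$.

An isolated pair has positions $\xi\mp g/2$ and phases $\Phi\mp\phi/2$. With $\theta=k(g-g_*)$ and $E=E_*e^{-\theta/k}$, equations (4.1) become
$$
\begin{aligned}
\dot g&=-2E\sin\theta\cos\phi,&\dot\phi&=2E(\kappa_2\cos\theta-\kappa_1\sin\theta)\sin\phi,\\
\dot\xi&=-E\cos\theta\sin\phi,&\dot\Phi&=E(\kappa_1\cos\theta+\kappa_2\sin\theta)\cos\phi,
\end{aligned}\tag{5.1}
$$
and $\mathfrak m=2E(\varpi_1\sin\theta-\varpi_2\cos\theta)\cos\phi$.

The points with $\theta,\phi\in\pi\mathbb Z$ are saddles if $\kappa_2>0$ and nodes if $\kappa_2<0$. By (4.3) the pulses give nodes. We therefore treat bound pairs as new particles.

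**Lemma 5.2.** *Let $\kappa_2\neq0$. If the chain with coefficients*
$$\mathsf a'=\mathsf a\Big(1-\frac{\mathrm i\kappa_1}{2\kappa_2}\Big),\quad \mathsf b'=\mathsf a\Big(\frac{\kappa_1}2+\mathrm i\kappa_2-\frac{\mathrm i\kappa_1}{2k}\Big),\quad \mathsf c'=\mathsf a\Big(\varpi+\varpi_1+\frac{\varpi_2}k\Big)$$
*is controllably chaotic, then so is the chain with coefficients $(\mathsf a,\mathsf b,\mathsf c)$.*

*Proof.* Group the particles into pairs near $(g_*,0)$ and put $y=g-g_*$. The linearisation of (5.1) is
$$\dot y=-2kE_*y,\quad \dot\phi=2\kappa_2E_*\phi,\quad \dot\xi=-E_*\phi,\quad \dot\Phi=E_*\kappa_1-E_*(\kappa_1-k\kappa_2)y .$$
It leaves constant the quantities
$$\hat\xi=\xi+\frac\phi{2\kappa_2},\qquad \hat\Phi=\Phi-\frac{\kappa_1-k\kappa_2}{2k}y-E_*\kappa_1s .$$
A right neighbour adds $\operatorname{Re}(\mathsf aZ^+)$ to $\dot y$ and $\operatorname{Im}(\mathsf bZ^+)$ to $\dot\phi$. It adds half of these terms to $\dot\xi$ and $\dot\Phi$ respectively. Hence it adds $\operatorname{Re}(\mathsf a'Z^+)$ to $\partial_s\hat\xi$ and $\operatorname{Im}(\mathsf b'Z^+)$ to $\partial_s\hat\Phi$. A left neighbour acts by reflection.

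Let $R\in\frac{2\pi}k\mathbb N$ be large, $\delta=e^{-R}$, $\eta=\delta^2$, and $\nu=\delta\nu'$. Given a $K'$-path $p'$ of the primed chain, prescribe for the $j$th pair
$$\hat\xi_j=j(R+g_*)+\xi'_j(\delta s),\qquad \hat\Phi_j=\Phi'_j(\delta s).$$
The bonds between pairs are $\delta Z'^\pm+\mathcal O(\delta^2)$. The equations for $(y,\phi)$ are hyperbolic, so contraction gives a solution $\mathcal O(\delta)$ on $\mathbb R$. The resulting path is a $K$-path for some $K=K(R)$.

In the time $\delta s$, the remaining equations read $\dot p'=\mathcal F'(p')+\mathcal O(\delta)$. The sensor has Lipschitz constant $O(\delta^2)$ in $p'$. For small $\delta$ the hypothesis applies, and (i) is inherited.

The forcing of $y$ varies at rate $\delta$, so
$$y=\delta\,\frac{\operatorname{Re}[\mathsf a(Z'^++Z'^-)]}{2kE_*}+O(\delta^2).$$
The internal bond of a pair contributes a constant plus $2E_*(k\varpi_1+\varpi_2)y+O(\delta^2)$ to the mass. Adding the bonds between pairs gives $\mathfrak m=\text{const}+\delta(\mathfrak m'+O(\delta))$. This proves (ii), since the inequality between the integrals is strict. ∎

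### 5.2 The heteroclinic cycle

Assume
$$|\kappa_1|>3,\qquad\kappa_2>2k,\qquad\varpi_2\ne0.\tag{5.2}$$
In the variables $(\theta,\phi)$, with $\phi$ modulo $2\pi$, system (5.1) has the heteroclinic cycle
$$(0,0)\to(0,\pi)\to(\pi,\pi)\to(\pi,0)\to(0,0).$$
The first and third connections are *arcs*. Each can be run with $\phi$ increasing or decreasing, and moves $\xi$ by $\mp D$, where $D=\pi/(2\kappa_2)$. The other two connections are *radial* and leave $\xi$ fixed. At every saddle, $\dot\Phi=\Omega\ne0$.

The bounded solution of the adjoint variational equation along a connection has a single non-zero component $a$. On arcs it is the $g$-component and $a\propto|\sin\phi|^{k/\kappa_2}$. On radial connections it is the $\phi$-component and $a\propto(\sin\theta)^{\kappa_2/k}e^{-\kappa_1\theta/k}$. Put
$$w^\pm=\exp\big(\mu(\xi+g/2)\mp\mathrm i(\Phi+\phi/2)\big).$$

**Lemma 5.3.** *On every connection, $\int aw^+ds\neq0$. On the radial connections, the Abel sum of $\int w^-ds$ is non-zero.*

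*Proof.* On arcs, (5.1) gives
$$ds\propto\frac{d\phi}{\sin\phi},\qquad d\xi=-\frac{d\phi}{2\kappa_2},\qquad d\Phi=\frac{\kappa_1\cot\phi}{2\kappa_2}\,d\phi .$$
On radial connections it gives
$$ds\propto \frac{e^{\theta/k}\,d\theta}{\sin\theta},\qquad d\Phi=-\frac{\kappa_1\cot\theta+\kappa_2}{2k}\,d\theta .$$
So each integral is a non-zero multiple of Cauchy's integral [DLMF, 5.12.6],
$$\int_0^\pi(\sin\theta)^{p-1}e^{q\theta}d\theta=\frac{2^{1-p}\pi e^{\pi q/2}\,\Gamma(p)}{\Gamma(\frac{p+1+\mathrm iq}2)\Gamma(\frac{p+1-\mathrm iq}2)},\qquad\operatorname{Re}p>0,$$
with the following parameters.

| integral | $p$ | $\operatorname{Re}q$ |
|---|---|---|
| $\int aw^+$, arc | $(2k-\mathrm i\kappa_1)/(2\kappa_2)$ | $-1/(2\kappa_2)$ |
| $\int aw^+$, radial | $(2\kappa_2+\mathrm i\kappa_1)/(2k)$ | $(3-2\kappa_1)/(2k)$ |
| $\int w^-$, radial | $-\mathrm i\kappa_1/(2k)$ | $3/(2k)$ |

In the last row, the Abel sum is the limit as $\operatorname{Re}p\downarrow0$. By (5.2), $\operatorname{Im}p\ne\pm\operatorname{Re}q$ in each row. So neither Gamma function in the denominator has a pole. ∎

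**Proposition 5.4.** *Under (5.2), the chain is controllably chaotic with $N=3$.*

*Proof.* Each cluster consists of a pair and a third particle with position $R+\zeta$ and phase $\Psi$. The third particle serves as a clock. Let $R\in\frac{2\pi}k\mathbb N$ be large, and put
$$\delta=e^{-R},\qquad\eta=\delta^2,\qquad\ell=\delta^{-1/4}.$$
The rate $\nu$ is small compared with the eigenvalues of the saddles and independent of $\delta$. We omit the cluster index; all estimates are uniform in it.

Set $y=(g,\phi)$, $\mathbf q=(\xi,\Phi,\zeta,\Psi)$ and $W^\pm=w^\pm e^{-\mu\zeta\pm\mathrm i\Psi}$. With $F,H$ given by (5.1), the perturbed equations have the form
$$
\begin{gathered}
\dot y=F(y)+\delta\big(\operatorname{Re}\mathsf aW^+,\operatorname{Im}\mathsf bW^+\big)+\mathcal O(\delta^2),\qquad \dot{\mathbf q}=H(y)+\mathcal O(\delta),\\
\dot\zeta=-\delta\operatorname{Re}\mathsf aW^-+\mathcal O(\delta^2).
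\end{gathered}
$$
Let $\varsigma$ be smooth, bounded and the identity on $[-K_1,K_1]$, where $K_1$ is large and independent of $\delta$. On the right-hand sides, and in the arguments of $\mathcal E$ and $\mathcal S$, replace $\xi,\zeta$ by $\varsigma(\xi),\varsigma(\zeta)$.

Divide $s\ge0$ into windows $[s_{i-1},s_i]$, with $s_i=i\ell$, and let a round consist of nine windows. In each round the pair runs twice through the cycle, starting at $(0,0)$. The first arc is run in the first or the second window, and the other of these is idle. The remaining seven connections fill the remaining windows.

A *control* specifies, for all clusters, these choices, the directions of the arcs, and an integer $\mathsf n_i$ for each window that is not idle. We first solve the equations with cut-offs for every control.

*Step 1: given transition times.* Let $y^i$ be the connection in window $i$, with $\phi$ lifted to $\mathbb R$. Let $a^i$ be its adjoint solution, normalised in $L^2$. For bounded $\tau_i$, put $t_i=s_{i-1}+\ell/2+\tau_i$ and
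$$\bar y=(g_*,0)+\sum_i\big(y^i(\cdot-t_i)-y^i(-\infty)\big).$$
We measure $\tau$ by $\sup_i e^{-\nu(i-1/2)\ell}|\tau_i|$. Define
$$\mathcal B\tilde y=\dot{\tilde y}-DF(\bar y)\tilde y+\sum_ic_i\,a^i(\cdot-t_i),\qquad c_i=\int\dot y^i(s-t_i)\cdot\tilde y\,ds .$$
The operator $\partial_s-DF(y^i)$ on bounded functions has kernel spanned by $\dot y^i$, and its range is the annihilator of $a^i$ [Pal]. So $\mathcal B$ is invertible when there is a single connection. The partition argument of Proposition 4.2, now in $s$, makes it uniformly invertible in general. For small $\nu$ this also holds with the weight.

Write $y=\bar y+\delta\tilde y$, and solve
$$\mathcal B\tilde y=(\operatorname{Re}\mathsf aW^+,\operatorname{Im}\mathsf bW^+)+\mathcal O(\delta)\ \text{ on }\mathbb R,\qquad \dot{\mathbf q}=H(\bar y)+\mathcal O(\delta)\ \text{ for }s>0,$$
with $\mathbf q=0$ for $s\le0$. The right-hand side for $\mathbf q$ depends on $(\tilde y,\mathbf q)$ only at order $\delta$. This is therefore a contraction in the weighted norm $\|\dot{\mathbf q}\|_\nu+\delta^{1/2}(\|\tilde y\|_\nu+\|\dot{\tilde y}\|_\nu)$. Its solution is uniformly Lipschitz in $\tau$. The equation for $y$ holds if all $c_i$ vanish.

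*Step 2: the transition times.* Suppose $|\xi|,|\zeta|\le K_1/2$ at $s_{i-1}$. Then $\varsigma$ is inactive in window $i$. There $W^\pm$ follows the isolated pair, up to a factor $1+\mathcal O(\delta\ell)$. Let $\Omega_i$ be the frequency of the saddle at which the window starts, and put
$$V_i^\pm=W^\pm(s_{i-1})e^{\mp\mathrm i\Omega_i(\ell/2+\tau_i)},\qquad \Delta_i=(\xi+g/2-\zeta)(s_{i-1}).$$
Pairing the equation for $\tilde y$ with $a^i$ gives
$$c_i=\operatorname{Re}(\mathcal M_iV_i^+)+\mathcal O(\delta\ell).$$
The constant $\mathcal M_i$ depends only on the connection, and is non-zero by Lemma 5.3. Write
$$\mathcal M_iV_i^+=\mathrm i|\mathcal M_i|e^{\Delta_i}e^{\mathrm i(\Theta_i-\Omega_i\tau_i)},$$
where $\Theta_i$ is an affine function of $(y,\mathbf q)(s_{i-1})$. Then $c_i=0$ whenever
$$\Omega_i\tau_i=\Theta_i-\pi\mathsf n_i+e_i,$$
for a certain $e_i=\mathcal O(\delta\ell)$.

To define $e_i$ for all data, multiply it by a cut-off function of $(\xi,\zeta)(s_{i-1})$. The cut-off equals one when both are at most $K_1/4$ in modulus, and zero when one exceeds $K_1/2$. Now solve
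$$\tau_i=\varsigma\big((\Theta_i-\pi\mathsf n_i+e_i)/\Omega_i\big).\tag{5.3}$$
The number $\Theta_i$ is evaluated half a window before the transition. Its Lipschitz constant in $\tau$ is therefore $O(e^{-\nu\ell/2})$, and (5.3) is a contraction. Every control thus determines one solution.

Suppose two controls agree, for all clusters, in the windows before $i$. Then the data of Steps 1 and 2 differ by $O(\delta^{-1}e^{-\nu(i-1/2)\ell})$ in the weighted norms, and so do the fixed points. Consequently,
$$\text{at time }s_{i-1},\text{ the solutions and the sensors differ by }O(\delta^{-1}e^{-\nu\ell/2}).\tag{5.4}$$

*Step 3: the drift of the clock.* Assume the cut-offs are inactive in window $i$, and put
$$\tilde\zeta_i=\zeta(s_i)+\delta\operatorname{Re}\frac{\mathsf aW^-(s_i)}{\mathrm i\Omega_{i+1}} .$$
The added term removes the bounded oscillation at the saddles. The increment $\tilde\zeta_i-\tilde\zeta_{i-1}$ is $O(\delta^2\ell^2)$ in an idle window. Otherwise, up to the same error, it is $-\delta$ times the real part of $\mathsf aV_i^-$ times the normalised Abel sum of $\int w^-ds$.

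By (5.3), $\mathcal M_iV_i^+=\mathrm i(-1)^{\mathsf n_i}|\mathcal M_i|e^{\Delta_i}+o(1)$. Also $V_i^+V_i^-=e^{2\mu\Delta_i}$. Hence
$$\tilde\zeta_i-\tilde\zeta_{i-1}=\delta\Big((-1)^{\mathsf n_i}\operatorname{Re}\big[b_ie^{(1+2\mathrm ik)\Delta_i}\big]+o(1)\Big).\tag{5.5}$$
The constant $b_i$ depends only on the connection, and is non-zero on radial connections by Lemma 5.3.

*Step 4: choice of the control.* We proceed window by window, for all clusters at once. Each time we complete the choices made so far arbitrarily, and read off the state at the start of the window. By (5.4), later choices change this state only by $o(1)$.

At the start of round $l$, we make three decisions.

1. The four arcs move $\xi$ by $\mathsf s_lD,\,-\mathsf s_lD,\,\upsilon D,\,\upsilon D$, where $\upsilon=\pm1$ is opposite in sign to $\xi$.
2. The desired direction of $\zeta$ is opposite in sign to $\zeta$.
3. The first arc is run early or late, so as to lower the mass if $\mathcal S\ge0$ and to raise it otherwise.

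In each window that is not idle, we take $\mathsf n_i$ with $|\Theta_i-\pi\mathsf n_i|\le\pi$. Both parities are available. We choose one for which the leading term of (5.5) has the desired sign or vanishes.

We claim that $|\xi|\le2D+1$ and $|\tilde\zeta|\le1$ at the start of every round. If this holds for one round, all cut-offs are inactive during it. The bound on $\xi$ then propagates, since $\xi$ changes by $2\upsilon D+o(1)$.

The fifth and ninth windows carry the same radial connection, and their values of $\Delta_i$ differ by $\pm2D+o(1)$. By (5.2), $4kD=2\pi k/\kappa_2\in(0,\pi)$. So the two leading terms in (5.5) cannot both be small. Thus $\tilde\zeta$ moves in the desired direction by an amount between $c\delta$ and $C\delta$ per round, and the claim follows.

We have obtained a solution without cut-offs, which is a $K$-path for some $K=K(R)$. Property (i) holds with $P=9\ell$, $P'=2\ell$ and $\Delta=D/2$.

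Finally, consider the step function that takes the values of $\mathfrak m$ at the saddles and jumps at the midpoints of the windows. It differs from $\mathfrak m$ by $O(\delta+e^{-c\,\mathrm{dist}})$, where dist is the distance to these midpoints. This bound is independent of the control and has integral $O(1)$ over a round. The step functions for the early and the late arc differ by $4E_*\varpi_2$ on an interval of length $\ell$. Adding the bound to the smaller one and subtracting it from the larger one gives $m_\downarrow$ and $m_\uparrow$. ∎

**Corollary 5.5.** *For small $k>0$, the chain of Proposition 4.2 is controllably chaotic with $N=12$.*

*Proof.* Put $\hat\kappa=\kappa_2/k$. The coefficients in Lemma 5.2 satisfy
$$\frac{\mathsf b'}{\mathsf a'}=\hat\kappa\,\frac{\kappa_1-2k^2\hat\kappa+\mathrm ik\kappa_1}{\kappa_1+2\mathrm ik\hat\kappa}.$$
In the limit $k\to0$, with $k\varpi$ tending to an imaginary number, the lemma therefore acts by
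$$(\kappa_1,\hat\kappa,k\varpi)\mapsto\Big(\hat\kappa,\ \hat\kappa-\frac{2\hat\kappa^2}{\kappa_1},\ \frac{2\hat\kappa}{\kappa_1}k\varpi\Big).$$
Starting from (4.3), the first two entries evolve as
$$(\tfrac13,-1)\mapsto(-1,-7)\mapsto(-7,91),$$
and the third remains imaginary and non-zero. So (5.2) holds after two steps. Apply Proposition 5.4 and then Lemma 5.2 twice. ∎

## 6. Space-time chaos in the pattern-forming system

**Theorem 6.1.** *For every $c_0>0$ there is $\theta_0>0$ with the following property. Let $0<|c_d|\le c_0$ and assume (H1)–(H3). Then there is an interval $(a_1,a_2)$ such that, for each $a\in(a_1,a_2)$, there are $c,C,\varepsilon_0>0$ for which the following holds.*

*For $0<\varepsilon<\varepsilon_0$ and $\alpha_v=\alpha_*+\varepsilon^2a$, the set $\mathcal K_\varepsilon$ of solutions of (1.1) on $\mathbb R^2$ with $|u|\le C\varepsilon$ and $|v|\le C\varepsilon^2$ satisfies*
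$$h(\mathcal K_\varepsilon)\ge c\,\varepsilon^{31/5}>0 .$$

*Proof.* The smallness conditions on $k$ are uniform for $|c_d|\le c_0$, which defines $\theta_0$. Take the data of Definition 5.1 from Corollary 5.5, and make the following choices in order.

1. Choose $r$ so large that $\mathcal E$ in Proposition 4.2 has size at most $\eta$. We also require the error $O(1/r)$ in (4.2) to be less than $(8P)^{-1}\int_0^P(m_\uparrow-m_\downarrow)$.
2. Choose $\Theta$ so that Proposition 4.2(a) implies $|B|^2\le\Theta$ for small $\varepsilon$.
3. Choose $\sigma$ so small that Proposition 3.2 gives $\mathcal W$ size at most $e^{-2r}$ for small $\varepsilon$. These $\sigma$ define the interval $(a_1,a_2)$.

We assume $\gamma_*>0$; otherwise the sign of the sensor is reversed. Put
$$\bar m=\frac1{2P}\int_0^P(m_\downarrow+m_\uparrow),\qquad \omega=-\frac{\gamma_*}L\big(N\|Q\|_2^2+e^{-r}\bar m\big),\qquad \mathcal S_n=\frac{4\varphi(T,nL)}M .$$
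The sensor has Lipschitz constant $O(1/M)$. For every array $\mathsf s$, Definition 5.1 now provides a path, and with it a triple $(B,\rho,\varphi)$.

*Step 1: the phase stays bounded.* We claim that $|\varphi|\le M/2$ at the end of every round. A round has duration $O(1)$ in $T$, and the source in (3.2) is $O(1/L)$. So $\|\varphi\|_\infty$ grows by $O(1/L)$ within a round. In particular the claim holds for the first round.

Let it hold at the start $T_0$ of a later round, which ends at $T_1$, and fix $X_0$. We use $|\varphi_X|\le1$ and $|V|=O(\varepsilon^{-2})\ll M$. If $\varphi(T_0,X_0)\le M/3$, then
$$\varphi(T_1,X_0)\le M/3+O(\varepsilon^{-2})\le M/2.$$
Otherwise $\varphi(T_0,\cdot)\ge M/4$ within distance $M/12$ of $X_0$. All clusters in that interval then have $\mathfrak m_n\le m_\downarrow$ throughout the round. By (3.1) and (4.2), within distance $M/24$ of $X_0$ the source in (3.2) is at most
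$$\frac{\gamma_*e^{-r}}L\big(m_\downarrow-\bar m+O(1/r)\big)+O(\varepsilon^{1/2}).$$
Since $L\varepsilon^{1/2}\to0$, the integral of this bound over the round is at most $-c/L$.

Regard $4\beta\varphi_X^2$ as a drift term with bounded coefficient. During the round, transport covers only a distance $O(\varepsilon^{-2})$. Sources farther than $M/24$ from $X_0$ therefore contribute an exponentially small amount. The comparison principle gives $\varphi(T_1,X_0)\le\sup\varphi(T_0,\cdot)\le M/2$. The lower bound follows in the same way from $m_\uparrow$.

Thus $|\varphi|\le M$ for all times. Both cut-offs in (3.2) are inactive, and (2.4) holds for $T>0$.

*Step 2: solutions on the whole plane.* By Propositions 2.1 and 4.2, the defect of the corresponding $U$ in (1.1) tends to zero uniformly as $t\to\infty$.

Given $\mathsf s\in\{\pm1\}^{\mathbb Z\times\mathbb Z}$, apply the construction to the array $\mathsf s_{n,l-j}$, $l\ge0$. Translate the result back by $j$ rounds in the frame $X$. By parabolic regularity, a subsequence converges locally uniformly as $j\to\infty$. The limit is a solution $U_{\mathsf s}\in\mathcal K_\varepsilon$.

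*Step 3: counting.* Suppose two arrays differ at $(n,l)$. By (i), at one of two times in round $l$, the first pulses of cluster $n$ are between $\Delta$ and $2K$ apart. At the centre of one of them, the moduli of $B$ differ by at least $1-\operatorname{sech}\Delta-O(e^{-r/2})$, which is positive for large $r$. By (2.5), the functions $v$ differ by at least $c\,\varepsilon^2$ within distance $2\pi$ of that point. This separation survives the limit in Step 2.

Each index $(n,l)$ occupies a parallelogram of area $Le^rP/(\sigma^3\varepsilon^6)$ in the $(t,x)$-plane, and these parallelograms tile it. Every one contained in a large square contributes an independent binary choice. Therefore
$$h(\mathcal K_\varepsilon)\ge\frac{\sigma^3\varepsilon^6\ln2}{Le^rP}=c\,\varepsilon^{31/5}.\qquad∎$$

## 7. Discussion

We have shown that the interaction of two supercritical instabilities can produce extensive chaos at arbitrarily small amplitude. The solutions exist for all times, so they belong to the global attractor whenever (1.1) has one. We close with the limits of the result.

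**Stability.** Each pulse has an unstable direction, so the solutions constructed here are of saddle type. The theorem does not say that typical initial data become chaotic.

**The parameter region.** In the unscaled parameters $(\varepsilon^2\alpha_u,\varepsilon^2\alpha_v)$, the region covered has width of order $\varepsilon^4$. It follows the secondary threshold into the codimension-two point. Whether chaos fills an open sector is not settled here. The exponent $31/5$ reflects our choice of $L$, and we do not expect it to be optimal.

**The role of (H2).** The condition $\beta\neq0$ is used in Lemma 3.1, and $\gamma_*\ne0$ lets the clusters act on the phase. Both fail for purely cubic nonlinearities, which is why (1.3) contains quadratic terms.

## Appendix A. Coefficients

**The hypotheses.** Let $f_{ij},g_{ij}$ be the Taylor coefficients of $u^iv^j$. For (1.3), solving for the quadratic harmonics gives
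$$\gamma_1=-3+q^2\frac{19+16\mathrm ic_d}{9+8\mathrm ic_d},\qquad\gamma_2=-4+q^2\Big(\frac1{1+\mathrm ic_d}+\frac1{9-\mathrm ic_d}\Big),$$
together with $\gamma_7=-4+O(q^2)$ and $\gamma_8=-3$. Thus $\gamma=\frac73+O(q^2)$. To leading order in $q$ and $c_d$,
$$\operatorname{Im}\gamma_1=-\tfrac8{81}c_dq^2,\qquad\operatorname{Im}\gamma_2=-\tfrac{80}{81}c_dq^2.$$
So (H1)–(H3) hold for small $c_d\neq0$ and then small $q\neq0$.

For arbitrary $c_d\neq0$, take $f_{11}g_{20}\ne0$, so that $\operatorname{Im}\gamma_1\ne0$, and $g_{02}=0$. Then $\operatorname{Im}\gamma_8=2c_df_{02}g_{11}/(81+4c_d^2)$, and we give it the sign of $c_d$. The coefficients $f_{30},f_{12},g_{21},g_{03}$ shift the real parts of $\gamma_1,\gamma_2,\gamma_7,\gamma_8$ independently.

Choose $\operatorname{Re}\gamma_1,\operatorname{Re}\gamma_8<0$. Choose $\operatorname{Re}\gamma_2<0$ small and such that $\gamma_*\neq0$. Then $\operatorname{Im}\gamma$ has the sign of $c_d$, and a suitable $\operatorname{Re}\gamma_7<0$ gives (H3).

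**The limits (4.3).** The functions $\chi_l$ solve
$$\chi''-\mu^2\chi+2\lambda|Q|^2\chi+\overline{\lambda Q^2\chi}=0.$$
Inverting $\partial_X^2-\mu^2$ shows that $\chi_l\sim J_le^{-\mu X}/(2\mu)$ as $X\to\infty$, and that this relation can be differentiated in $k$.

Put $Q_0=\operatorname{sech}X$ and $\chi=Q_0^{-\mathrm ik}Y$. Up to $O(k^2)$,
$$Y''-Y+4Q_0^2Y+2Q_0^2\bar Y+\mathrm ik\big(2Y'\tanh X-2Y+7Q_0^2Y-3Q_0^2\bar Y\big)=0.$$
The operators $L_-=\partial_X^2-1+2Q_0^2$ and $L_+=\partial_X^2-1+6Q_0^2$ satisfy
$$L_-(XQ_0)=2Q_0',\quad L_-Q_0'=-4Q_0^2Q_0',\quad L_+Q_0=4Q_0^3,\quad L_+(Q_0+XQ_0')=2Q_0 .$$
Hence, up to real factors $1+O(k)$ and errors $O(k^2)$,
$$Y_1=Q_0'+2\mathrm ik(XQ_0+Q_0'),\qquad Y_2=-\mathrm i\big(Q_0+\mathrm ik(2XQ_0'-Q_0)\big).$$
Their tails are $-2e^{-X}(1+2\mathrm ik-2\mathrm ikX)$ and $-2\mathrm ie^{-X}(1-\mathrm ik-2\mathrm ikX)$. Therefore $J_2/J_1=\mathrm i(1-3\mathrm ik+O(k^2))$, up to such a real factor.

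At $k=0$ we have $J_1=-4$, $n_1=\frac23\operatorname{Re}d^{-1}$ and $n_2=2\operatorname{Re}d^{-1}$. By (4.5), $\mathsf a\to12/\operatorname{Re}d^{-1}>0$, and
$$\mathsf b/\mathsf a=\big(\tfrac13+O(k)\big)\big(1-3\mathrm ik+O(k^2)\big)$$
with a real first factor. This proves the first two limits in (4.3).
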